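\documentclass[a4paper,UKenglish]{lipics-v2016}

\usepackage{microtype}

\title{Confluence of conditional linearizations of compatible rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{F.4.2 Grammars and Other Rewriting Systems}
\keywords{conditional linearization, Chew's theorem, higher-order rewriting, unique normal form property, confluence}

\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\CLCz}{\ensuremath{\text{\rm CL-pc}}}
\newcommand{\CLC}{\ensuremath{\text{\rm CL-pc}^1}}
\newcommand{\CLCp}{\ensuremath{\text{\rm CL-pc}^{\mathrm{L}}}}
\newcommand{\Da}{\Downarrow}
\newcommand{\reach}{\mathrel{\triangleright}}
\newcommand{\proj}{\sqsupseteq}
\newcommand{\mstep}{\Rightarrow}
\newcommand{\Hr}[1]{\mathrel{\mathcal{H}_{#1}}}
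\newcommand{\Sr}[1]{\mathrel{\mathcal{S}_{#1}}}

\begin{document}

\maketitle

\begin{abstract}
  We prove that every conditional linearization of a compatible term rewriting system is confluent. This extends Czajka's solution of RTA problem~15 from one extension of Combinatory Logic to the whole class covered by Chew's theorem. The result holds for higher-order systems with fully extended patterns, and the critical pairs need only be closed, not trivial. A higher-order version of Chew's theorem follows. For first-order systems we give a second criterion, which admits overlaps below the root.
\end{abstract}

\section{Introduction}

Combinatory Logic with a parallel conditional is the system~$\CLCz$:
\[
\begin{array}{rclcrclcrcl}
  \Ks x y &\to& x &\quad& \Cs \Ts x y &\to& x &\quad& \Cs z x x &\to& x\\
  \Ss x y z &\to& x z (y z) && \Cs \Fs x y &\to& y
\end{array}
\]
The repeated variable destroys confluence~\cite{Klop1980}. Conditional linearization~\cite{KlopVrijer1989,Vrijer1999} tries to restore it by testing the repeated arguments for convertibility instead of identity. Here the non-left-linear rule is replaced by one or both of
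\[
  \Cs z x y \to x \;\Leftarrow\; x = y, \qquad\qquad
  \Cs z x y \to y \;\Leftarrow\; x = y.
\]
With both rules one obtains~$\CLCp$, which de Vrijer proved confluent~\cite{Vrijer1999}. With the first rule alone one obtains~$\CLC$. Its confluence was problem~15 of the RTA list~\cite{DJK1991}, and was proved by Czajka~\cite{Czajka2017}.

The system~$\CLCz$ is \emph{compatible}. This means that its linearized left-hand sides overlap only at the root, and that any two overlapping rules can be linearized so that their critical pair is trivial. Different pairs of rules may require different linearizations. By Chew's theorem~\cite{Chew1981,ManoOgawa2001}, compatible first-order systems have the unique normal form property~(UN). Conditional linearization was meant to explain this theorem, since confluence of a linearization implies~UN for the original system. However, the proofs in~\cite{Vrijer1999,Czajka2017} are specific to~$\CLCz$. Both end by selecting a branch of the conditional so that all overlaps become trivial at once. For the majority rules
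\[
  \Ms x x y \to x \qquad\quad \Ms x y x \to x \qquad\quad \Ms y x x \to x
\]
any two rules can agree on the argument to return, but no argument suits all three.

We show that \emph{every conditional linearization of every compatible system is confluent} (Theorem~\ref{thm_main}). The theorem is more general in two respects. First, it holds for higher-order rewrite systems with fully extended patterns. For instance, the $\lambda\beta$-calculus with the three $\Cs$-rules of~$\CLC$ is confluent. Second, the critical pairs only have to satisfy the closure condition that Toyama~\cite{Toyama1988} and van Oostrom~\cite{Oostrom1997} use for root overlaps of left-linear systems. We obtain~UN for all these systems (Corollary~\ref{cor_un}).

By a separate argument we prove confluence for a class of first-order systems with overlaps below the root (Theorem~\ref{thm_uniform}). This class also contains~$\CLCz$. We do not settle the case of arbitrary trivial overlaps below the root; the remaining question is stated at the end of Section~\ref{sec_inner}.

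The closest general result known to us is the proof of Chew's theorem by Mano and Ogawa~\cite{ManoOgawa2001}. It uses the left-right separated linearization, which Toyama and Oyamaguchi~\cite{ToyamaOyamaguchi1995} introduced to study non-duplicating systems. There a variable of a right-hand side may be instantiated by \emph{any} term convertible with the matched arguments. That rewrite relation is much larger than ours, and joinability in it does not give joinability in a system such as~$\CLC$. Aoto and Toyama~\cite{AotoToyama2018} give confluence criteria for ordinary linearizations. These require the critical pairs of one fixed linearization to be closed, which fails for~$\CLC$. Higher-order systems without overlaps after linearization are studied in~\cite{ManoOgawa1996}, and first-order systems without overlaps over infinite terms in~\cite{KahrsSmith2016}. Both papers concern~UN, and both hypotheses exclude the parallel conditional. None of these results is used below.

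\section{Proof overview}\label{sec_overview}

This section explains the proof of Theorem~\ref{thm_main} informally. The notions are made precise in Section~\ref{sec_definitions}, and the proof is in Section~\ref{sec_proof}. We write~$\equiv$ for identity of terms, $\to^*$ for the reflexive-transitive closure of~$\to$, and~$\cdot$ for composition of relations.

Let~$L$ be a conditional linearization of~$R$. The two systems have the same conversion relation. So it would suffice to show that the set of terms $L$-joinable with a given term~$s$ is closed under $R$-expansion and $R$-reduction. Reduction is the problem. A joining sequence may contract $\Cs \Fs t_1 t_2$ to~$t_1$ by the conditional rule, whereas~$R$ contracts it to~$t_2$.

We therefore ask for more than joinability: the join should succeed whichever occurrence of a repeated variable is returned. To express this we add a binary symbol~$\wedge$, to be read as a choice made by an opponent, and evaluate by
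\[
  \Cs z x y \mapsto x \wedge y \;\Leftarrow\; x = y.
\]
Keeping both branches available is also the purpose of the label~$\Cs_2$ in~\cite{Czajka2017}. We leave the choice unresolved, because the term may later be copied and the copies may be resolved differently. A term $d \wedge e$ matches a pattern when both~$d$ and~$e$ can be evaluated to match it, and the two matching substitutions are again combined with~$\wedge$.

We write $e \reach s$ if~$e$ can be evaluated in this way so that every choice leads to an $L$-reduct of~$s$. We write $e \lesssim e'$ if~$e'$ simulates~$e$, with respect to both~$\reach$ and pattern matching. The problematic overlap now becomes the evident inequality $t_1 \wedge t_2 \lesssim t_2$. In general, the result of a $\mapsto$-step lies below the results of \emph{all} linearizations of the rule. This is why each overlap may use its own linearization.

The proof then has two parts.
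\begin{enumerate}
\item The relation~$\lesssim$ is closed under contexts, and $s \to_R t$ implies $t \lesssim s$ (Lemmas~\ref{lem_congruence} and~\ref{lem_expand}).
\item If $s \to_R t$ then also $s \lesssim t$ (Lemma~\ref{lem_contract}).
\end{enumerate}
Both use Howe's method~\cite{Howe1996}, and only the second uses the hypothesis on overlaps. Since $s \reach s$, every~$t$ convertible with~$s$ satisfies $t \reach s$, and hence is joinable with~$s$.

The side conditions always refer to the fixed conversion relation of~$R$, and we never inspect the conversions that justify them. Thus no consistency statement such as $\Ts \ne \Fs$ is needed in advance.

\section{Definitions}\label{sec_definitions}

We use higher-order rewrite systems as in~\cite{MayrNipkow1998}. Terms are simply typed $\lambda$-terms over a signature~$\Sigma$, in $\eta$-long $\beta$-normal form. A term of base type has the form $h(t_1,\ldots,t_n)$, where the \emph{head}~$h$ is a variable or a function symbol. Every other term is an abstraction $\lambda\vec{x}.t$ of such a term. We identify variables with their $\eta$-long forms and always choose bound variables fresh. The notation~$t\sigma$ includes normalization after substituting. For a first-order system, everything below may be read with first-order terms only, ignoring all binders.

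A relation on terms of base type is extended to abstractions by comparing their bodies, and to substitutions with the same finite domain pointwise. We need one standard fact~\cite{MayrNipkow1998}. For rewriting by any set of rules of base type,
\begin{equation}\label{eq_subst}
  s \to^* t \text{ and } \sigma \to^* \tau \quad\text{imply}\quad s\sigma \to^* t\tau.
\end{equation}
Consequently, the same holds for conversion.

\begin{definition}\label{def_rule}
  A \emph{rule} $l \to r$ consists of two terms of the same base type, such that the head of~$l$ is in~$\Sigma$ and every free variable of~$r$ is free in~$l$. The free variables of~$l$ are called \emph{metavariables}. We require~$l$ to be a \emph{fully extended pattern}: each occurrence of a metavariable has the form~$X(\vec{x})$, where~$\vec{x}$ lists without repetition all bound variables in scope. A \emph{system} is a set of rules, possibly infinite.

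  The term~$\hat{l}$ is obtained from~$l$ by renaming the occurrences of each metavariable~$X$ to distinct metavariables $X_1,\ldots,X_k$. A \emph{version} of~$r$ is any term~$\hat{r}$ obtained by replacing each occurrence of each~$X$ by one of the~$X_i$. A \emph{conditional linearization} of a system~$R$ replaces each rule $l \to r$ by one or more rules
  \[
    \hat{l} \to \hat{r} \;\Leftarrow\; X_i = X_j \text{ for all } X,i,j,
  \]
  where~$\hat{r}$ is a version of~$r$. Here~$=$ is conversion in the conditional system itself. As usual, steps of level~$0$ interpret~$=$ as identity, and steps of level~$n+1$ interpret it as conversion by steps of level~$n$.
\end{definition}

From now on~$R$ is a system, $\approx$ is its conversion relation, and~$L$ is a conditional linearization of~$R$. A substitution~$\theta$ for the metavariables of~$\hat{l}$ is \emph{admissible} if $\theta(X_i) \approx \theta(X_j)$ for all $X,i,j$. Given a substitution~$\sigma$ for the metavariables of~$l$, we put $\hat\sigma(X_i) \equiv \sigma(X)$. Then $\hat{l}\hat\sigma \equiv l\sigma$, and $\hat{r}\hat\sigma \equiv r\sigma$ for every version~$\hat{r}$. The first-order case of the next lemma is in~\cite{Vrijer1999}.

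\begin{lemma}\label{lem_conversion}
  The conversion relation of~$L$ is~$\approx$.
\end{lemma}

\begin{proof}
  Every $R$-step is an $L$-step. Conversely, consider an $L$-step $\hat{l}\theta \to \hat{r}\theta$. By induction on its level, $\theta$ is admissible. With $\sigma(X) \equiv \theta(X_1)$ we get $\hat{l}\theta \approx l\sigma \to_R r\sigma \approx \hat{r}\theta$.
\end{proof}

So~$L$ rewrites by exactly the admissible instances of its rules. These instances are closed under substitution. Regarding them as unconditional rules, we see that~\eqref{eq_subst} holds for~$L$.

\begin{definition}\label{def_pattern}
  From now on, a \emph{pattern} is a subterm of base type of some~$\hat{l}$ which is not inside the arguments of a metavariable. Patterns are taken up to renaming. A pattern is \emph{proper} if it occurs strictly inside~$\hat{l}$. Its \emph{local variables} are the variables bound in~$\hat{l}$. It is \emph{flexible} if it has the form~$X(\vec{x})$, and \emph{rigid} otherwise.

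  Two patterns $Q,P$ of the same type \emph{agree} if one of them is flexible, or if
  \[
    Q \equiv h(\lambda\vec{x}_1.Q_1,\ldots,\lambda\vec{x}_n.Q_n), \qquad
    P \equiv h(\lambda\vec{x}_1.P_1,\ldots,\lambda\vec{x}_n.P_n)
  \]
  and each~$Q_i$ agrees with~$P_i$. The pairs with a flexible component at which this recursion stops form the \emph{frontier}.

  Suppose $\hat{l}_1$ and $\hat{l}_2$ agree and have no common metavariables. Their \emph{unifier}~$\delta$ has one binding for each frontier pair~$(Q,P)$:
  \begin{enumerate}
  \item[(A)] if $P \equiv Y(\vec{y})$, then $\delta(Y) \equiv \lambda\vec{y}.Q$;
  \item[(B)] if $P$ is rigid and $Q \equiv X(\vec{x})$, then $\delta(X) \equiv \lambda\vec{x}.P$.
  \end{enumerate}
\end{definition}

Since patterns are linear and fully extended, agreement expresses the usual notion of overlap, and~$\delta$ is the usual most general unifier.

The \emph{multistep} relation~$\mstep$ of~$R$ is defined inductively: $h(\vec{s}) \mstep h(\vec{t})$ if $s_i \mstep t_i$ for all~$i$, and $l\sigma \mstep r\tau$ if $l \to r$ is in~$R$ and $\sigma \mstep \tau$. It is reflexive and contains~$\to_R$.

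\begin{definition}\label{def_closed}
  The system~$R$ is an \emph{overlay system} if no proper rigid pattern agrees with any~$\hat{l}$. An overlay system is \emph{closed} if the following holds for every ordered pair of rules $l_1 \to r_1$, $l_2 \to r_2$, renamed apart. If $\hat{l}_1$ and $\hat{l}_2$ agree, with unifier~$\delta$, then there are versions $\hat{r}_1,\hat{r}_2$ and a term~$w$ such that
  \[
    \hat{r}_1\delta \to_R^* w \qquad\text{and}\qquad \hat{r}_2\delta \mstep w.
  \]
  It is \emph{compatible} if the versions can always be chosen with $\hat{r}_1\delta \equiv \hat{r}_2\delta$.
\end{definition}

The versions may depend on the pair of rules, and they need not be the ones used in~$L$. For first-order systems, compatibility is the hypothesis of Chew's theorem.

\begin{example}\label{ex_systems}
  In~$\CLCz$ the only overlaps between distinct rules are those of $\Cs z x_1 x_2$ with $\Cs\Ts x y$ and with $\Cs\Fs x y$. The versions~$x_1$ and~$x_2$, respectively, show that~$\CLCz$ is compatible. It remains so if we add the majority rules, or the $\beta$-rule $@(\mathsf{lam}(\lambda x.X(x)),Y) \to X(Y)$, where~$@$ is application. If we replace the two Boolean rules of~$\CLCz$ by $\Cs\Ts x y \to \Ks x y$ and $\Cs\Fs x y \to \Ks y x$, then the system is closed but not compatible.
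\end{example}

We now introduce the choices. Terms over~$\Sigma$ will be called \emph{plain}.

\begin{definition}\label{def_mixed}
  Add a binary symbol~$\wedge$ at each base type, and write $(\lambda\vec{x}.d) \wedge (\lambda\vec{x}.e)$ for $\lambda\vec{x}.(d \wedge e)$. The \emph{erasure}~$|e|$ is obtained by substituting $\lambda x y.x$ for~$\wedge$. We write $d \approx e$ for $|d| \approx |e|$. A term is \emph{mixed} if $d \approx e$ holds for each of its subterms $d \wedge e$.

  We write $d \proj e$ if~$d$ reduces to~$e$ in zero or more steps by the rules $X \wedge Y \to X$ and $X \wedge Y \to Y$. A \emph{resolution} of~$e$ is a plain term~$t$ with $e \proj t$.
\end{definition}

Mixed terms are closed under subterms. They are closed under substitution of mixed terms, because $\beta$-reduction only copies and instantiates the subterms $d \wedge e$, and~$\approx$ is closed under substitution. If~$d$ is mixed and $d \proj e$, then~$e$ is mixed and $d \approx e$. In the rest of this section and in the next, $d,e$ are mixed terms, $s,t,u,w$ are plain terms, and substitutions have mixed values. The substitution~$\tau$ always has plain values.

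For an admissible~$\theta$ put $\theta^\wedge(X) \equiv \theta(X_1) \wedge \dots \wedge \theta(X_k)$, bracketed to the left. By~\eqref{eq_subst},
\begin{equation}\label{eq_version}
  r\theta^\wedge \proj \hat{r}\theta \quad\text{for every version } \hat{r} \text{ of } r.
\end{equation}

\begin{definition}\label{def_eval}
  We define three judgements by simultaneous induction: $e \mapsto d$ (a root step), $e \Da_P \theta$ (the term~$e$ matches the proper pattern~$P$), and $e \reach s$. In~(both) and~(step) the pattern~$P$ is rigid.
  \[
  \begin{array}{lcc}
    \text{(var)} & e \Da_{X(\vec{x})} [X := \lambda\vec{x}.e] & \\[2ex]
    \text{(head)} &
    \dfrac{e_i \Da_{P_i} \theta_i \text{ for all } i}{h(\vec{e}) \Da_{h(\vec{P})} \bigcup_i \theta_i} &
    \dfrac{s \to_L^* h(\vec{s}) \qquad e_i \reach s_i \text{ for all } i}{h(\vec{e}) \reach s} \\[4ex]
    \text{(both)} &
    \dfrac{e_1 \Da_P \theta_1 \quad e_2 \Da_P \theta_2 \quad \theta_1 \approx \theta_2}{e_1 \wedge e_2 \Da_P \theta_1 \wedge \theta_2} &
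    \dfrac{e_1 \reach s \qquad e_2 \reach s}{e_1 \wedge e_2 \reach s} \\[4ex]
    \text{(step)} &
    \dfrac{e \mapsto d \qquad d \Da_P \theta}{e \Da_P \theta} &
    \dfrac{e \mapsto d \qquad d \reach s}{e \reach s}
  \end{array}
  \]
  For each rule $l \to r$ of~$R$, with $\hat{l} \equiv f(\vec{P})$, we also have
  \[
    \text{(rule)}\qquad
    \dfrac{e_i \Da_{P_i} \theta_i \text{ for all } i \qquad \theta = \bigcup_i \theta_i \text{ is admissible}}{f(\vec{e}) \mapsto r\theta^\wedge}.
  \]
  A premise $\lambda\vec{x}.e \Da_{\lambda\vec{x}.P} \theta$ means $e \Da_P \theta$, and $\theta_1 \wedge \theta_2$ is formed pointwise.

  An \emph{observation} of~$e$ is a derivable judgement $e \Da_P \theta$ or $e \reach s$. Its \emph{goal} is~$P$ or~$s$, respectively. Its \emph{output} is~$\theta$ in the first case and the empty substitution in the second.
\end{definition}

The side conditions ensure that all terms produced are mixed. Because patterns are fully extended, no local variable of~$P$ is free in an output for~$P$. The \emph{height} of a derivation counts judgements of all three kinds, but not the reductions and conversions in side conditions.

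\begin{lemma}\label{lem_sound}
  Let~$t$ be a resolution of~$e$.
  \begin{enumerate}
  \item If $e \Da_P \theta$ then $t \to_L^* P\tau$ for some resolution~$\tau$ of~$\theta$.
  \item If $e \mapsto d$ then $t \to_L^* u$ for some resolution~$u$ of~$d$. In particular, $e \approx d$.
  \item If $e \reach s$ then~$t$ and~$s$ have a common $L$-reduct. In particular, $e \approx s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Simultaneous induction on derivations. For~(var) take $\tau(X) \equiv \lambda\vec{x}.t$. For~(head), the term~$t$ has head~$h$, and we use the inductive hypothesis on its arguments. For~(both), $t$ is a resolution of some~$e_i$, and any resolution of~$\theta_i$ is a resolution of $\theta_1 \wedge \theta_2$. For~(step) we apply the inductive hypothesis to the two premises in turn.

  For~(rule), the inductive hypothesis gives $t \to_L^* \hat{l}\tau$ with $\theta \proj \tau$. So~$\tau$ is admissible, and $\hat{l}\tau \to_L \hat{r}\tau$ for a version~$\hat{r}$ used in~$L$. By~\eqref{eq_version} and~\eqref{eq_subst}, $\hat{r}\tau$ is a resolution of~$r\theta^\wedge$.
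\end{proof}

\begin{lemma}\label{lem_project}
  Suppose $e \proj e'$, and~$e$ has an observation of height~$n$ with output~$\theta$. Then~$e'$ has an observation of height at most~$n$, with the same goal and with an output~$\theta'$ such that $\theta \proj \theta'$.
\end{lemma}

\begin{proof}
  Induction on~$n$. The case~(var) is immediate. If $e \equiv e_1 \wedge e_2$ and $e_i \proj e'$ for some~$i$, we apply the inductive hypothesis to the $i$-th premise of~(both). Otherwise~$e$ and~$e'$ have the same head, and their arguments are related by~$\proj$. We then apply the inductive hypothesis to the premises and use the same inference again. The side conditions persist, because~$\proj$ is contained in~$\approx$. In the case~(step), a step $e \mapsto r\rho^\wedge$ becomes in this way $e' \mapsto r\rho'^\wedge$ with $\rho \proj \rho'$. Then $r\rho^\wedge \proj r\rho'^\wedge$ by~\eqref{eq_subst}, so the inductive hypothesis also applies to the second premise.
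\end{proof}

\begin{lemma}\label{lem_subst}
  \begin{enumerate}
  \item If $e \mapsto d$ then $e\sigma \mapsto d\sigma$.
  \item We have $s \reach s$. If $e \reach s$ and $u \to_L^* s$, then $e \reach u$.
  \item If $e \reach s$ and $\sigma \reach \tau$, then $e\sigma \reach s\tau$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove the first point by induction on derivations, together with the following claim: if $e \Da_P \theta$ and~$\sigma$ mentions no local variable of~$P$, then $e\sigma \Da_P \theta\sigma$. Here $(\theta\sigma)(X) \equiv \theta(X)\sigma$. Each inference is preserved, because the heads it inspects are function symbols, $\wedge$, or local variables, and because~$\approx$ is closed under substitution. In~(rule) the local variables are bound, so they may be chosen fresh for~$\sigma$.

  The second point follows by induction on~$s$ and on the derivation, respectively.

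  For the third point we use induction on the largest size of the type of a variable in the domain of~$\sigma$, and then on the derivation of $e \reach s$. The inner inductive hypothesis, the first point and~\eqref{eq_subst} settle all cases except~(head) with $e \equiv x(\vec{e})$ and~$x$ in the domain of~$\sigma$. In that case $s \to_L^* x(\vec{s})$, and $e_i\sigma \reach s_i\tau$ by the inner hypothesis. Write $\sigma(x) \equiv \lambda\vec{y}.d$ and $\tau(x) \equiv \lambda\vec{y}.u$, so that $d \reach u$. The variables~$\vec{y}$, if any, have smaller types than~$x$. Thus the outer hypothesis gives
  \[
    e\sigma \equiv d[\vec{y} := \vec{e}\sigma] \reach u[\vec{y} := \vec{s}\tau] \equiv x(\vec{s})\tau.
  \]
  Since $s\tau \to_L^* x(\vec{s})\tau$, the second point yields $e\sigma \reach s\tau$.
\end{proof}

The last lemma of this section says that in an overlay system evaluation cannot disturb the inside of a left-hand side.

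\begin{lemma}\label{lem_rigid}
  Let~$R$ be an overlay system, $Q$ a pattern, and~$\rho$ a substitution for its metavariables.
  \begin{enumerate}
  \item If~$Q$ is proper and $Q\rho \Da_P \theta$, then~$Q$ agrees with~$P$, and the derivation uses only~(head) until it reaches the frontier.
  \item If~$Q$ is rigid and $Q\rho \mapsto d$ by a rule $l \to r$, then~$Q$ agrees with~$\hat{l}$. In particular, $Q$ is not proper.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Induction on~$Q$. In the second point, $Q$ and~$\hat{l}$ have the same head, and their arguments agree by the first point for the arguments of~$Q$. In the first point we may assume that~$Q$ and~$P$ are rigid. The last inference is not~(both), as the head of~$Q\rho$ is not~$\wedge$. It is not~(step), by the second point. So it is~(head), and the inductive hypothesis applies to the arguments.
\end{proof}

\section{Confluence proof}\label{sec_proof}

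We begin with the preorder announced in Section~\ref{sec_overview}.

\begin{definition}\label{def_sim}
  A \emph{simulation} is a relation~$\Sr{}$ between mixed terms of the same base type which is contained in~$\approx$, is closed under substitution, and has the following property. If $e \Sr{} e'$ and~$e$ has an observation with output~$\theta$, then~$e'$ has an observation with the same goal and with an output~$\theta'$ such that $\theta \Sr{} \theta'$. We write~$\lesssim$ for the union of all simulations.
\end{definition}

The identity is a simulation, and so are unions and compositions of simulations. Hence~$\lesssim$ is a simulation and a preorder.

\begin{lemma}\label{lem_laws}
  \begin{enumerate}
  \item If $e_1 \approx e_2$ then $e_1 \wedge e_2 \lesssim e_i$ for $i=1,2$.
  \item $e \lesssim e \wedge e$.
  \item If $e \mapsto d$ then $d \lesssim e$.
  \end{enumerate}
\end{lemma}

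\begin{proof}
  In each case the indicated pairs, together with the identity, form a simulation. They are contained in~$\approx$ and closed under substitution; for the third point this follows from Lemmas~\ref{lem_sound} and~\ref{lem_subst}. An observation by~(var) is answered by~(var). For any other observation we take a premise of~(both) in the first case, apply~(both) in the second, and apply~(step) in the third.
\end{proof}

Following Howe~\cite{Howe1996}, we extend~$\lesssim$ to relations which are closed under contexts by construction, and then show that these are still simulations.

\begin{definition}\label{def_howe}
  The relation~$\Hr{0}$ on mixed terms is generated by the first of the following clauses, and~$\Hr{1}$ by both.
  \begin{enumerate}
  \item[(H1)] If $e_i \Hr{k} e_i'$ for all~$i$ and $h(\vec{e}\,') \lesssim e'$, then $h(\vec{e}) \Hr{k} e'$. Here~$h$ is a variable, a function symbol or~$\wedge$.
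  \item[(H2)] If $l \to r$ is in~$R$, $\sigma \Hr{1} \sigma'$ and $r\sigma' \lesssim e'$, then $l\sigma \Hr{1} e'$.
  \end{enumerate}
  For $k=0,1$ we let~$\Sr{k}$ be the composition ${\proj} \cdot {\Hr{k}}$.
\end{definition}

\begin{lemma}\label{lem_howe}
  Let~$\sim$ be any of the relations $\Hr{k}$ and~$\Sr{k}$.
  \begin{enumerate}
  \item The relation~$\sim$ is reflexive, contained in~$\approx$, and closed under contexts. If $e \sim e' \lesssim e''$ then $e \sim e''$. In particular, $\sim$ contains~$\lesssim$.
  \item If $e \sim e'$ and $\sigma \sim \sigma'$, then $e\sigma \sim e'\sigma'$.
  \end{enumerate}
  Moreover, $s \mstep t$ implies $s \Hr{1} t$.
\end{lemma}

\begin{proof}
  By~\eqref{eq_subst} it suffices to consider~$\Hr{k}$. The first point and the final claim follow by direct inductions, since~$\lesssim$ is a preorder contained in~$\approx$.

  For the second point we use induction on the largest size of a type in the domain of~$\sigma$, and then on the derivation of $e \Hr{k} e'$. Suppose the last clause is~(H2), or~(H1) with~$h$ outside the domain of~$\sigma$. Then we apply the inner hypothesis to the premises and use the same clause, as~$\lesssim$ is closed under substitution. Otherwise $e \equiv x(\vec{e})$ and $x(\vec{e}\,') \lesssim e'$, where $\sigma(x) \equiv \lambda\vec{y}.d$, $\sigma'(x) \equiv \lambda\vec{y}.d'$ and $d \Hr{k} d'$. The inner hypothesis gives $e_i\sigma \Hr{k} e_i'\sigma'$. The outer one then gives
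  \[
    e\sigma \equiv d[\vec{y} := \vec{e}\sigma] \Hr{k} d'[\vec{y} := \vec{e}\,'\sigma'] \equiv x(\vec{e}\,')\sigma' \lesssim e'\sigma',
  \]
  and we conclude by the first point.
\end{proof}

\begin{lemma}\label{lem_congruence}
  The relation~$\lesssim$ is closed under contexts. If $e \lesssim e'$ and $\sigma \lesssim \sigma'$, then $e\sigma \lesssim e'\sigma'$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_howe} it suffices to show that~$\Sr{0}$ is a simulation, for then it equals~$\lesssim$. We write the argument for~$\Sr{k}$, since it will be used again with $k=1$.

  Let $e \Sr{k} e'$. We verify the property in Definition~\ref{def_sim} by induction on the height of the observation of~$e$. By Lemma~\ref{lem_project} we may assume $e \Hr{k} e'$. The case~(var) is immediate. Suppose $e \Hr{k} e'$ holds by~(H1), which is the only possibility when $k=0$. Thus $e \equiv h(\vec{e})$, $e_i \Hr{k} e_i'$ and $h(\vec{e}\,') \lesssim e'$. Since~$\lesssim$ is a simulation and ${\Sr{k}} \cdot {\lesssim}$ is contained in~$\Sr{k}$, we may assume $e' \equiv h(\vec{e}\,')$.
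  \begin{itemize}
  \item If the last inference is~(head) or~(both), we apply the inductive hypothesis to its premises and use the same inference for~$e'$. The outputs are related by~$\Sr{k}$. The side condition of~(both) persists, because~$\Sr{k}$ is contained in~$\approx$.
  \item Suppose the last inference is~(step), with first premise $e \mapsto r\theta^\wedge$. The inductive hypothesis for the premises of~(rule) yields~$\theta'$ with $\theta \Sr{k} \theta'$. Then~$\theta'$ is admissible, and $e' \mapsto r\theta'^\wedge$. By Lemma~\ref{lem_howe}, $r\theta^\wedge \Sr{k} r\theta'^\wedge$. We apply the inductive hypothesis to the second premise and finish with~(step).
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem_match}
  If $e \Da_P \theta$ then $P\theta \lesssim e$.
\end{lemma}

\begin{proof}
  Induction on the derivation, using Lemmas~\ref{lem_laws} and~\ref{lem_congruence}. For~(var) the two terms are identical. For~(head) we use closure under contexts. For~(step) we have $P\theta \lesssim d \lesssim e$. For~(both) put $d \equiv P(\theta_1 \wedge \theta_2)$. Then $d \lesssim P\theta_i \lesssim e_i$ for $i=1,2$, so $d \lesssim d \wedge d \lesssim e_1 \wedge e_2$.
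\end{proof}

\begin{lemma}\label{lem_expand}
  If $s \to_R t$ then $t \lesssim s$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_congruence} we may assume $s \equiv l\sigma$ and $t \equiv r\sigma$. The inferences (var), (head) and~(rule) give $l\sigma \mapsto r\hat\sigma^\wedge$, where $\hat\sigma^\wedge(X) \equiv \sigma(X) \wedge \dots \wedge \sigma(X)$. By Lemmas~\ref{lem_laws} and~\ref{lem_congruence}, $r\sigma \lesssim r\hat\sigma^\wedge \lesssim l\sigma$.
\end{proof}

This completes the first part of the proof. The next lemma is the second part, and the only place where critical pairs are used.

\begin{lemma}\label{lem_contract}
  Let~$R$ be a closed overlay system. If $s \to_R t$ then $s \lesssim t$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_howe} it suffices to show that~$\Sr{1}$ is a simulation. We continue the induction from the proof of Lemma~\ref{lem_congruence}, with $k=1$. It remains to treat the case in which $e \Hr{1} e'$ holds by~(H2) and the observation of~$e$ is not by~(var). As before, we may disregard the final~$\lesssim$. So
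  \[
    e \equiv l_1\sigma \equiv \hat{l}_1\hat\sigma, \qquad e' \equiv r_1\sigma', \qquad \sigma \Hr{1} \sigma'
  \]
  for a rule $l_1 \to r_1$. The head of~$e$ is in~$\Sigma$, so the last inference is~(head) or~(step).

  \medskip\noindent\emph{Case 1: $e \Da_P \theta$ by~(head).}
  By Lemma~\ref{lem_rigid}, the arguments of~$\hat{l}_1$ agree with those of~$P$. Hence the proper rigid pattern~$P$ agrees with~$\hat{l}_1$, which is impossible in an overlay system.

  \medskip\noindent\emph{Case 2: $e \reach s$ by~(head).}
  By Lemma~\ref{lem_rigid}, no $\mapsto$-step starts from~$Q\hat\sigma$ when~$Q$ is a proper rigid pattern. So the derivation uses~(head) at every rigid position of~$\hat{l}_1$. At each flexible pattern~$X_i(\vec{x})$ of~$\hat{l}_1$ it has a strictly lower subderivation of $X_i(\vec{x})\hat\sigma \reach u$, for some~$u$. Put $\tau(X_i) \equiv \lambda\vec{x}.u$. The reductions in the inferences~(head) compose to $s \to_L^* \hat{l}_1\tau$, and the subderivations show $\hat\sigma \reach \tau$.

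  By Lemma~\ref{lem_sound} we have $\tau(X_i) \approx \sigma(X)$, so~$\tau$ is admissible. Hence $s \to_L^* \hat{r}\tau$ for a version~$\hat{r}$ of~$r_1$ used in~$L$. The inductive hypothesis gives $\hat\sigma' \reach \tau$. By Lemma~\ref{lem_subst}, $e' \equiv \hat{r}\hat\sigma' \reach \hat{r}\tau$, and therefore $e' \reach s$.

  \medskip\noindent\emph{Case 3: the last inference is~(step).}
  Let its first premise be $e \mapsto r_2\theta^\wedge$, by a rule $l_2 \to r_2$ renamed apart from the first. It is enough to prove
  \begin{equation}\label{eq_goal}
    r_2\theta^\wedge \Sr{1} r_1\sigma',
  \end{equation}
  because the inductive hypothesis for the second premise then gives the required observation of~$e'$.

  By Lemma~\ref{lem_rigid}, $\hat{l}_1$ and~$\hat{l}_2$ agree, and the derivations of the premises of~(rule) use only~(head) until they reach the frontier. Let~$\delta$ be the unifier. Consider a frontier pair~$(Q,P)$, of one of the two kinds in Definition~\ref{def_pattern}.
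  \begin{enumerate}
  \item[(A)] If $P \equiv Y(\vec{y})$, then~(var) is used there. So $\theta(Y) \equiv \lambda\vec{y}.Q\hat\sigma \equiv \delta(Y)\hat\sigma$.
  \item[(B)] If~$P$ is rigid and $Q \equiv X_i(\vec{x})$, then there is a strictly lower subderivation of $Q\hat\sigma \Da_P \theta_P$, where~$\theta_P$ is the restriction of~$\theta$ to the metavariables of~$P$. By the inductive hypothesis, $Q\hat\sigma' \Da_P \theta_P'$ with $\theta_P \Sr{1} \theta_P'$. Lemma~\ref{lem_match} gives $P\theta_P' \lesssim Q\hat\sigma'$. No variable of~$\vec{x}$ is free in~$\theta_P'$, so this means $\delta(X_i)\theta_P' \lesssim \hat\sigma'(X_i)$.
  \end{enumerate}
  Define substitutions~$\mu$ and~$\mu'$ on the metavariables outside the domain of~$\delta$. On those of~$\hat{l}_1$ they are~$\hat\sigma$ and~$\hat\sigma'$, respectively. Each remaining one lies in a unique pattern~$P$ as in~(B), and there they are~$\theta_P$ and~$\theta_P'$. Then:
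  \begin{itemize}
  \item $\mu \Sr{1} \mu'$;
  \item $(Y\delta)\mu \equiv \theta(Y)$ for every metavariable~$Y$ of~$\hat{l}_2$, by~(A);
  \item $(X_i\delta)\mu' \lesssim \hat\sigma'(X_i)$ for every metavariable~$X_i$ of~$\hat{l}_1$, by~(B).
  \end{itemize}
  Choose $\hat{r}_1,\hat{r}_2$ and~$w$ as in Definition~\ref{def_closed}. We have $\hat{r}_2\delta \Hr{1} w$ by Lemma~\ref{lem_howe}, and $w \lesssim \hat{r}_1\delta$ by Lemma~\ref{lem_expand}. Using~\eqref{eq_version} and Lemmas~\ref{lem_howe} and~\ref{lem_congruence}, we obtain
  \[
    r_2\theta^\wedge \;\proj\; \hat{r}_2\theta \;\equiv\; (\hat{r}_2\delta)\mu
    \;\Sr{1}\; w\mu' \;\lesssim\; (\hat{r}_1\delta)\mu' \;\lesssim\; \hat{r}_1\hat\sigma' \;\equiv\; r_1\sigma'.
  \]
  The relation~$\Sr{1}$ absorbs~$\proj$ on the left and~$\lesssim$ on the right. This proves~\eqref{eq_goal}.
\end{proof}

\begin{theorem}\label{thm_main}
  Every conditional linearization of a closed overlay system is confluent. In particular, this holds for every compatible first-order term rewriting system, and for every compatible higher-order system with fully extended patterns.
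\end{theorem}

\begin{proof}
  Let~$s$ and~$t$ be convertible in~$L$. After removing initial abstractions we may assume that they have base type. By Lemma~\ref{lem_conversion} they are convertible in~$R$, so $s \lesssim t$ by Lemmas~\ref{lem_expand} and~\ref{lem_contract}. Since $s \reach s$, we get $t \reach s$. The plain term~$t$ is a resolution of itself. By Lemma~\ref{lem_sound}, $s$ and~$t$ have a common $L$-reduct.
\end{proof}

By Example~\ref{ex_systems}, the theorem applies to~$\CLC$ and~$\CLCp$, and to their extensions by the $\beta$-rule and by any linearization of the majority rules.

\begin{corollary}\label{cor_un}
  In a closed overlay system, convertible normal forms are identical.
\end{corollary}

\begin{proof}
  We argue as in~\cite{Vrijer1999}. By Theorem~\ref{thm_main} it suffices to show that an $R$-normal form contains no $L$-redex. Otherwise let~$\hat{l}\tau$ be an innermost one. For each~$X$, the terms~$\tau(X_i)$ are convertible $L$-normal forms, so they are identical. Thus~$\hat{l}\tau$ is an $R$-redex, a contradiction.
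\end{proof}

One might hope to weaken compatibility by asking only that the two sides of a critical pair be equal \emph{under the conditions} of the two rules. This is not possible. The following example is a first-order form of the argument of Plotkin and Simpson that a Mal'cev operator is inconsistent with the $\lambda$-calculus (see~\cite{Selinger2003}).

\begin{example}
  Consider the overlay system with constants $a,b,A,B$ and rules
  \[
  \begin{array}{c}
    m(x,y,y) \to x \qquad m(x,x,y) \to y \qquad A \to f(A,b) \qquad B \to f(a,B) \\[0.5ex]
    f(x,y) \to m(a,x,m(b,y,f(x,y))).
  \end{array}
  \]
  Its critical pairs are trivial. After linearization, $m(x_1,x_2,x_3)$ yields~$x_1$ and~$x_3$ under the conditions $x_2 = x_3$ and $x_1 = x_2$. We have
  \[
  \begin{array}{l}
    A \to f(A,b) \to^* m(a,A,f(A,b)) \to m(a,f(A,b),f(A,b)) \to a, \\
    B \to f(a,B) \to^* m(b,B,f(a,B)) \to m(b,f(a,B),f(a,B)) \to b.
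  \end{array}
  \]
  Hence $a \approx f(A,b) \approx f(a,b) \approx f(a,B) \approx b$. Since~$a$ and~$b$ are normal forms of every conditional linearization, none of these is confluent.
\end{example}

\section{Overlaps below the root}\label{sec_inner}

In this section~$R$ is a first-order system, and all terms are plain. Without the overlay hypothesis Lemma~\ref{lem_rigid} fails. We use instead the elimination of peaks from conversions, in the tradition of~\cite{ToyamaOyamaguchi1995,ManoOgawa2001}.

\begin{definition}\label{def_uniform}
  An \emph{overlap} consists of rules $l_1 \to r_1$ and $l_2 \to r_2$, renamed apart, and a non-variable position~$p$ of~$l_1$ such that $\hat{l}_1|_p$ agrees with~$\hat{l}_2$. Its \emph{context}~$E$ is obtained from~$l_1$ by putting a hole at~$p$, and a fresh variable in place of each maximal subterm not containing the hole.

  The system~$R$ is \emph{uniform} if, for every overlap, the rules $l_1 \to r_1$ and $E[l_2] \to E[r_2]$ are substitution instances of a single left-linear rule $g \to g'$, which need not belong to~$R$.
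\end{definition}

The system~$\CLCz$ is uniform: for its two overlaps between distinct rules take $\Cs z x y \to x$ and $\Cs z x y \to y$. It remains uniform if we add the rules
\[
\begin{array}{c}
  \mathsf{succ}(\mathsf{pred}(x)) \to x \qquad \mathsf{pred}(\mathsf{succ}(x)) \to x \\[0.5ex]
  D(x,x) \to x \qquad f_1(D(x,y)) \to f_1(x) \qquad f_2(D(x,y)) \to f_2(y),
\end{array}
\]
which overlap below the root.

\begin{definition}
  A \emph{parallel conversion} is a sequence of terms $t_0,\ldots,t_n$ together with~$n$ \emph{rounds}. Round~$i$ is a set of \emph{steps} at pairwise disjoint positions, outside which~$t_{i-1}$ and~$t_i$ coincide. A step at~$p$ is either \emph{forward}, a root contraction $t_{i-1}|_p \to_R t_i|_p$, or \emph{backward}, a root contraction $t_i|_p \to_R t_{i-1}|_p$. If its rule is $l \to r$, then its \emph{extent} is the set of positions~$pq$ with~$q$ a non-variable position of~$l$. A step is \emph{exposed} if no step of an earlier round lies strictly above it.

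  A \emph{simplification} of a parallel conversion is a parallel conversion with~$n$ rounds, from an $L$-reduct of~$t_0$ to~$t_n$, in which empty rounds stay empty, some round~$j$ loses a step, and all rounds after~$j$ are unchanged.
\end{definition}

If round~$i$ has~$k_i$ steps, then a simplification decreases $(k_n,\ldots,k_1)$ lexicographically. So there is no infinite sequence of simplifications.

\begin{lemma}\label{lem_simplify}
  If~$R$ is uniform, then every parallel conversion with an exposed forward step has a simplification.
\end{lemma}

\begin{proof}
  A \emph{peak} consists of a backward step in a round~$i$ and a forward step in a round $j>i$, such that the position~$o$ of one of them lies in the extent of the other, and no step of the rounds $i+1,\ldots,j-1$ lies strictly above~$o$.

  Suppose there is a peak, and choose one with $j-i$ least. Let~$U$ be the intersection of the two extents. No step of the intermediate rounds has its position in~$U$. Indeed, an outermost such step would form a narrower peak with whichever of the two chosen steps has the opposite direction. Hence $t_i,\ldots,t_{j-1}$ all have the same symbols above~$o$ and in~$U$. So the rules of the two steps form an overlap. Let $g \to g'$ be as in Definition~\ref{def_uniform}, and let~$p$ be the outer of the positions of the two steps.

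  If~$q$ is a non-variable position of~$g$, then~$pq$ lies above~$o$ or in~$U$. As~$g$ is linear, we may write $t_k|_p \equiv g\tau_k$ for $i \le k < j$. Replace each of these~$t_k$ by $t_k[g'\tau_k]_p$. Every step of an intermediate round is disjoint from~$p$ or takes place within the value of a variable of~$g$. Its copies therefore give rounds between the new terms. Both contractions of the peak, viewed at~$p$, are instances of $g \to g'$. Thus the new~$t_i$ is the old one with the redex of the backward step contracted, and the new~$t_{j-1}$ is the old one with the redex of the forward step contracted. Deleting these two steps gives a simplification.

  Now suppose there is no peak. Choose an exposed forward step in the earliest possible round~$j$, say $l\sigma \to r\sigma$ at~$p$. No earlier step has its position in the extent of this step. Indeed, an outermost such step would be exposed, hence backward, and would give a peak. So $t_k|_p \equiv \hat{l}\tau_k$ for all $k<j$, with $\tau_0 \approx \dots \approx \tau_{j-1} = \hat\sigma$. Take a version~$\hat{r}$ used in~$L$, and replace each of these~$t_k$ by $t_k[\hat{r}\tau_k]_p$, copying the earlier steps as before. Since~$\tau_0$ is admissible, the new~$t_0$ is an $L$-reduct of the old one. The new~$t_{j-1}$ is $t_{j-1}[r\sigma]_p$, so we may delete the chosen step.
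\end{proof}

\begin{theorem}\label{thm_uniform}
  Every conditional linearization of a uniform first-order system is confluent.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem_conversion} it suffices to show that the ends of a parallel conversion are $L$-joinable. We use induction on the number of nonempty rounds, and then on the size of~$t_0$. If there is no step at the root, all terms have the same head, and we apply the inductive hypothesis to the arguments.

  Otherwise, after reversing the conversion if necessary, some round~$j$ consists of a forward step at the root. This step is exposed as long as it is present. So repeated application of Lemma~\ref{lem_simplify} to the first~$j$ rounds eventually empties round~$j$. We obtain a parallel conversion from an $L$-reduct of~$t_0$ to~$t_n$ with fewer nonempty rounds, and the inductive hypothesis applies.
\end{proof}

Call~$R$ \emph{weakly compatible} if for every overlap there are versions with $\hat{r}_1\delta \equiv E[\hat{r}_2]\delta$, where~$\delta$ is the unifier of~$\hat{l}_1$ and~$E[\hat{l}_2]$, formed as in Definition~\ref{def_pattern}. This is compatibility without the restriction to root overlaps.

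\begin{corollary}\label{cor_weak}
  Let~$R$ be weakly compatible, and suppose that no constant is a proper subterm of a left-hand side. Then every conditional linearization of~$R$ is confluent.
\end{corollary}

\begin{proof}
  We show that~$R$ is uniform. Given an overlap, let~$g$ be the common part of~$\hat{l}_1$ and~$E[\hat{l}_2]$, with a fresh variable for each frontier pair. Write $g\alpha_1 \equiv \hat{l}_1$ and $g\alpha_2 \equiv E[\hat{l}_2]$. We claim that if~$u_i$ is a term over the variables of~$g\alpha_i$ for $i=1,2$, and $u_1\delta \equiv u_2\delta$, then there is a term~$g'$ over the variables of~$g$ with $g'\alpha_i \equiv u_i$. Applied to~$\hat{r}_1$ and~$E[\hat{r}_2]$, the claim gives the required rule.

  If neither~$u_i$ is a variable, we use induction on the arguments. Otherwise, by symmetry, let~$u_1$ be a variable, occurring in the frontier pair~$(Q,P)$. No value of~$\delta$ is ground, and different frontier pairs have disjoint variables. So all variables of~$u_2$ occur in~$P$. If~$Q$ were not a variable, then~$u_1\delta$ would be a variable and~$u_2\delta$ would not. Hence $Q \equiv u_1$ and $u_2\delta \equiv P\delta$. As~$\delta$ at most renames the variables of~$P$, we get $u_2 \equiv P$. We take for~$g'$ the variable assigned to~$(Q,P)$.
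\end{proof}

The rules $f(x,a) \to x$ and $f(a,y) \to y$ form a compatible system which is not uniform. So neither of Theorems~\ref{thm_main} and~\ref{thm_uniform} contains the other, even for first-order systems. We leave open whether Corollary~\ref{cor_weak} holds without the restriction on constants.

\end{document}
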